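\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\Ab}{\overline{\mathcal A}}
\newcommand{\As}{\mathcal A^*}
\newcommand{\M}{\mathcal M}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Le}{\mathcal L}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\tu}{\tilde u}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\operatorname{ind}}

\title{Integral representation of De Giorgi's localized relaxed area\\ in any dimension and codimension}
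\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the bulk, Cantor and jump densities of the largest measure lying below the $L^1$-relaxed area of the graph of a map $u:\Om\subset\R^n\to\R^m$, assuming only that this measure is finite. The remaining part is singular with respect to $\Le^n+|Du|$. It vanishes for piecewise Lipschitz maps and for circle-valued maps, but not in general. For $n=2$ we identify the whole measure: it is the variation of the jump part of $u$ plus the Hausdorff measure of a canonical rectifiable graph.
\end{abstract}

\noindent{\bf AMS subject classification:} 49J45, 49Q15, 49Q20, 28A75.

\section{Introduction}

Fix $n\ge2$, $m\ge1$ and a bounded open set $\Om\subset\R^n$. The graph $G_v$ of a locally Lipschitz map $v$ with values in $\R^m$ has, over a set $E$, the area
\[
\A(v,E):=\int_E|\M(\nabla v)|\,dx,
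\]
where $\M(\xi)$ collects the minors of $\xi$ of every order, the minor of order zero being $1$. For $u\in L^1(\Om;\R^m)$ and $A\subseteq\Om$ open, the relaxed area is
\[
\Ab(u,A):=\inf\Big\{\liminf_{k\to\infty}\A(v_k,A):\ v_k\in C^1(A;\R^m),\ v_k\to u\text{ in }L^1(A;\R^m)\Big\}.
\]
Acerbi and Dal Maso \cite{AD} proved that, if this is finite, then $u\in BV(A;\R^m)$ and
\begin{equation}\label{AD}
\Ab(u,A)\ge\int_A|\M(\nabla u)|\,dx+|D^su|(A).
\end{equation}
They also confirmed a conjecture of De Giorgi \cite{DG}: for $m\ge2$ the set function $\Ab(u,\cdot)$ need not be subadditive. No integral formula can therefore hold. Already for the symmetric triple junction \cite{BP,S1} and for the vortex \cite{BES}, the value of $\Ab$ involves a Plateau problem which couples the singularity with the boundary.

Two ways of restoring locality have been proposed. The first is to relax in the strict $BV$-convergence. Bellettini, Carano and Scala \cite{BCS} computed the resulting functional $\Ab_{BV}$ on planar piecewise Lipschitz maps, and Mucci and Scala \cite{MS} treated other integrands on special classes of maps. The set function $\Ab_{BV}(u,\cdot)$ is a measure when $n=2$ \cite{S2}, but this fails for $n=m=3$ \cite{CM}. Moreover, the domain of $\Ab_{BV}$ is strictly smaller than that of $\Ab$ \cite{BCS}.

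The second way is De Giorgi's own \cite{DG}. One keeps the $L^1$-convergence and takes the countably subadditive envelope
\begin{equation}\label{env}
\As(u,E):=\inf\Big\{\sum_{i}\Ab(u,A_i):\ A_i\subseteq\Om\text{ open},\ E\subseteq\bigcup_iA_i\Big\},
\end{equation}
which is the largest Borel measure below $\Ab(u,\cdot)$. Bellettini, Scala and Scianna \cite{BSS} computed it for $n=2$ and $u\in W^{1,1}(\Om;\mathbb S^1)$. This is the closest earlier result that we know.

Here we study \eqref{env} for arbitrary maps. Let $\tu$ be the approximate limit of $u$, defined outside the set $S_u$, and put
\[
G(E):=\{(x,\tu(x)):x\in E\},\qquad E\subseteq\Om\setminus S_u.
\]
We split $Du=\nabla u\,\Le^n+D^cu+D^ju$, and write $D^cu=a\otimes\nu\,|D^cu|$ with unit vectors $a,\nu$ \cite{Al}. By a Lipschitz hypersurface we mean the graph of a Lipschitz function over a hyperplane. Our main result is the following.

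\begin{Theorem}[\textbf{Integral representation}]\label{main}
Let $u\in L^1(\Om;\R^m)$ satisfy $\As(u,\Om)<+\infty$. Then $u\in BV(\Om;\R^m)$, and the following holds.
\begin{enumerate}[(i)]
\item There is a Borel set $R\subseteq\Om\setminus S_u$ of full $(\Le^n+|D^cu|)$-measure such that $G(R)$ is countably $\Ha^n$-rectifiable and has finite measure. For $|D^cu|$-a.e.\ $x$ its tangent space at $(x,\tu(x))$ is
\[
\{(\tau,\nabla^cu(x)\tau+sa(x)):\ \tau\perp\nu(x),\ s\in\R\}
\]
for a unique $m\times n$ matrix $\nabla^cu(x)$ which vanishes on $\nu(x)$ and has range orthogonal to $a(x)$.
\item For every Borel set $E\subseteq\Om$,
\begin{equation}\label{formula}
\As(u,E)=\int_E|\M(\nabla u)|\,dx+\int_E|\M(\nabla^cu)|\,d|D^cu|
+\int_{E\cap J_u}|u^+-u^-|\,d\Ha^{n-1}+\sigma_u(E).
\end{equation}
The first two terms add up to $\Ha^n(G(E\cap R))$. The measure $\sigma_u$ is nonnegative, is singular with respect to $\Le^n+|Du|$, and vanishes on every Lipschitz hypersurface.
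\end{enumerate}
\end{Theorem}

Formula \eqref{formula} is a counterpart, for the area, of the representation theorems for integrands with linear growth \cite{ADM,FM}. Those theorems depend on an upper bound of the energy by a multiple of $\Le^n+|Du|$, which fails here. The two singular densities behave differently. The tangential derivatives of $u^\pm$, which appear in $\Ab_{BV}$, do not contribute to the jump term. The tangential slope of the Cantor part does contribute (Example \ref{cantor}).

The term $\sigma_u$ cannot be dropped, even for continuous Sobolev maps (Example \ref{pon}). In the plane we can identify it too. Call a Borel set $G\subseteq\Om\times\R^m$ \emph{persistent} if, whenever $A\subseteq\Om$ is open and $C^1$ maps $v_k$ with bounded areas converge to $u$ in $L^1(A;\R^m)$, every weak$^*$ limit point of $\Ha^n\res G_{v_k}$ dominates $\Ha^n\res G$ in $A\times\R^m$.

\begin{Theorem}[\textbf{Maps from the plane}]\label{plane}
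Let $n=2$ and $\As(u,\Om)<+\infty$. There is a persistent set $G^*_u$, unique up to $\Ha^2$-null sets, such that
\begin{equation}\label{planeformula}
\As(u,E)=\Ha^2\big(G^*_u\cap(E\times\R^m)\big)+\int_{E\cap J_u}|u^+-u^-|\,d\Ha^1
\end{equation}
for every Borel set $E\subseteq\Om$. It is countably $\Ha^2$-rectifiable, and is the graph of a Borel map, defined on a subset of $\Om$, which equals $\tu$ at $(\Le^2+|D^cu|)$-almost every point. Up to a null set, every persistent set is contained in $G^*_u\cup(J_u\times\R^m)$.
\end{Theorem}

Thus, in the plane and away from the jump, $\As$ measures exactly the surface which no approximation can avoid, and this surface has a single sheet. For $n\ge3$ we do not know whether $\sigma_u$ admits a similar description. For the usual classes of maps, however, it vanishes in every dimension.

\begin{Corollary}[\textbf{Equality in the Acerbi--Dal Maso bound}]\label{classes}
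One has $\As(u,\cdot)=|\M(\nabla u)|\Le^n+|D^su|$ in each of the following cases:
\begin{enumerate}[(a)]
\item $u=\sum_iu_i\chi_{E_i}$, where $(E_i)$ is a Caccioppoli partition of $\Om$ and $(u_i)$ is bounded in $W^{1,\infty}(\R^n;\R^m)$;
\item $u\in BV(\Om;\mathbb S^1)$;
\item $\As(u,\Om)<+\infty$, and $u$ is locally Lipschitz outside a relatively closed set contained in countably many Lipschitz hypersurfaces.
\end{enumerate}
\end{Corollary}

Case (a) covers the piecewise Lipschitz maps of \cite{BCS}, as well as their example with infinitely many triple points. Case (b) extends the formula of \cite{BSS} to $BV$ and to every dimension.

The main tool is the replacement lemma of Section \ref{sec:hyp}. It allows us to pass from one map to another inside a ball, at a cost which is \emph{linear} in their areas in the open ball and in the difference of their means. This gives the jump term. In Section \ref{sec:diff} the same lemma removes the area lying far from the graph of $\tu$. Near that graph all components of $u$ are functions of $x$ and of a single component, so the minors become affine in the gradient and a cut-off argument applies. Section \ref{sec:ex} contains consequences and examples, and Section \ref{sec:plane} the proof of Theorem \ref{plane}.

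\section{Preliminaries}

We follow \cite{AFP} for $BV$ maps and \cite{Fe,GMS} for currents. We denote by $\pi$ the projection $(x,y)\mapsto x$, and by $u_O$ the mean of $u$ on $O$.

\subsection{Elementary properties of the area}

The quantity $|\M(\nabla v)|$ is the Jacobian of $x\mapsto(x,v(x))$. Hence, if $\Theta$ is $L$-Lipschitz,
\begin{equation}\label{lip}
(x,w(x))=\Theta(x,v(x))\quad\Longrightarrow\quad|\M(\nabla w)|\le L^n|\M(\nabla v)|\quad\text{a.e.}
\end{equation}
Similarly, an $L$-bi-Lipschitz change of the variable $x$ alters areas by a factor at most $L^n$. If $P$ is the nearest point projection onto $\overline B_\rho(y_0)\subset\R^m$, then
\begin{equation}\label{proj}
|\M(\nabla(P\circ v))|\le1+\min\Big\{1,\frac{\rho}{|v-y_0|}\Big\}|\M(\nabla v)|\quad\text{a.e.}
\end{equation}
We write $P_\rho$ for this projection when $y_0=0$. We shall also use that $\M(\xi+b\otimes p)$ is affine in $p$.

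The functional $\Ab$ is $L^1$-lower semicontinuous, increasing in the open set, superadditive on disjoint open sets, and not smaller than the total variation. By mollification with a partition of unity, a locally Lipschitz map of finite area is a uniform limit of smooth maps whose minors converge in $L^1$. So competitors may be taken locally Lipschitz or smooth, as convenient.

\subsection{Approximations and their limit measures}

\begin{Definition}[\textbf{Approximation}]
An approximation of $u$ in an open set $A$ is a sequence of locally Lipschitz maps $v_k\to u$ in $L^1(A;\R^m)$, with bounded areas, for which there is a finite measure $\alpha$ on $A\times\R^m$ such that
\[
\int_A\phi(x,v_k)|\M(\nabla v_k)|\,dx\to\int\phi\,d\alpha
\]
for every bounded continuous $\phi$ supported over a compact subset of $A$. We call $\alpha$ the limit measure, and $\mu:=\pi_\sharp\alpha$ the base measure.
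\end{Definition}

Notice that $\Le^n\le\mu$ and $|Du|\le\mu$ in $A$.

\begin{Lemma}\label{tight}
Let $v_k\to u$ in $L^1(A;\R^m)$ be locally Lipschitz maps with bounded areas, and let $\Ha^n\res G_{v_k}\overset*\rightharpoonup\alpha$ in $A\times\R^m$. Then $\alpha$ is the limit measure of an approximation. In particular, if $\Ab(u,A)<+\infty$, there is an approximation with $\mu(A)\le\Ab(u,A)$.
\end{Lemma}

\begin{proof}
Let $A'\Subset A$ and $1\le s\le\rho$. Using \eqref{lip} where $|v_k|\le\rho^2$ and \eqref{proj} elsewhere, we get
\[
\limsup_k\A(P_\rho\circ v_k,A'\cap\{|v_k|\ge s\})\le\alpha(\{|y|\ge s\})+C/\rho.
\]
If $\rho_k\to+\infty$ slowly enough, the graphs of $P_{\rho_k}\circ v_k$ therefore lose no area at $|y|=\infty$. They coincide with $G_{v_k}$ in $\{|y|<\rho_k\}$, and $P_{\rho_k}\circ v_k\to u$ in $L^1$.
\end{proof}

\begin{Lemma}[\textbf{The envelope}]\label{envelope}
The set function $\lambda:=\As(u,\cdot)$ is a Borel measure, and it dominates every Borel measure which is at most $\Ab(u,\cdot)$ on open sets. Moreover:
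\begin{enumerate}[(a)]
\item $\lambda\le\mu$ in $A$, for every approximation in $A$;
\item $\pi_\sharp(\Ha^n\res G)\le\lambda$, for every persistent set $G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By superadditivity of $\Ab$, the outer measure $\lambda$ is additive on sets at positive distance, so it is a Borel measure. Maximality follows from \eqref{env}. If $A'\Subset O\subseteq A$ are open, then $\lambda(A')\le\Ab(u,A')\le\mu(\overline{A'})\le\mu(O)$. Exhausting $O$ and using the outer regularity of $\mu$ gives (a). Finally, the measure in (b) is at most $\Ab(u,\cdot)$ on open sets.
\end{proof}

From now on, unless stated otherwise, we assume $\lambda(\Om)<+\infty$. Every point then has a neighbourhood in which $u$ has an approximation. In particular $u$ is locally $BV$ and $|Du|\le\lambda$, so that $u\in BV(\Om;\R^m)$.

\section{The envelope on hypersurfaces}\label{sec:hyp}

The next lemma joins two maps by contracting each of them to a constant. The centre of the contraction is chosen by averaging, as in the Federer--Fleming deformation theorem. Thin layers on which the map is constant were used, for piecewise constant maps, in \cite[Example 4.1]{BCS}.

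\begin{Lemma}[\textbf{Replacement}]\label{replace}
Let $u,u'$ have approximations in $A$ with base measures $\mu,\mu'$. Let $O_i\subseteq A$ be countably many disjoint open sets, each the image of a ball of radius $r_i$ under an $L$-bi-Lipschitz map. If $A'\Subset A$ is open and $u=u'$ a.e.\ in $A'\setminus\bigcup_iO_i$, then
\begin{equation}\label{eq:replace}
\Ab(u,A')\le\mu'(\overline{A'})+C\sum_i\Big(\mu(O_i)+\mu'(O_i)+r_i^{n-1}|u_{O_i}-u'_{O_i}|\Big),
\end{equation}
where $C=C(n,m,L)$.
\end{Lemma}

\begin{proof}
\textit{Step 1: the unit ball.} Let $v,v'$ be locally Lipschitz in $B_1$. Fix $0<\tau<1/16$ and $z\in B_{1/2}$, and put $s=1-4\tau$, $s'=1-\tau$. Define $w=v$ in $B_s$, $w=v'$ outside $B_{s'}$, and, for $\omega\in\mathbb S^{n-1}$ and $t\in[0,1]$,
\begin{align*}
w((s+t\tau)\omega)&=v((1-t)s\omega+tz),\\
w((s+\tau+t\tau)\omega)&=(1-t)v(z)+tv'(z),\\
w((s'-t\tau)\omega)&=v'((1-t)s'\omega+tz).
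\end{align*}
The map $w$ is locally Lipschitz. In the first annulus $w=v\circ\psi$, where $\psi$ has radial derivative at most $C/\tau$ and tangential derivatives at most $C$. All minors of $\nabla\psi$ are thus at most $C/\tau$, and the Cauchy--Binet formula gives
\[
|\M(\nabla w)|\le C\tau^{-1}|\M(\nabla v)|\circ\psi.
\]
The map $(\omega,t)\mapsto x=(1-t)s\omega+tz$, $0<t<1$, is a diffeomorphism onto $B_s\setminus\{z\}$, with Jacobian at least $|x-z|^{n-1}/C$. The third annulus is similar, and in the second one $\nabla w$ has rank at most one. Consequently
\begin{align*}
\A(w,B_{s'})&\le C\int_{B_{s'}}\frac{|\M(\nabla v)|+|\M(\nabla v')|}{|x-z|^{n-1}}\,dx+C|v(z)-v'(z)|,\\
\int_{B_{s'}\setminus B_s}|w|\,dx&\le C\tau\Big(\int_{B_{s'}}\frac{|v|+|v'|}{|x-z|^{n-1}}\,dx+|v(z)|+|v'(z)|\Big).
\end{align*}
For some $z\in B_{1/2}$ both right-hand sides are at most three times their averages in $z$. With this choice
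\begin{align}
\A(w,B_{s'})&\le C\big(\A(v,B_{s'})+\A(v',B_{s'})+\|v-v'\|_{L^1(B_1)}\big),\label{cone1}\\
\|w\|_{L^1(B_{s'}\setminus B_s)}&\le C\tau\big(\|v\|_{L^1(B_1)}+\|v'\|_{L^1(B_1)}\big),\label{cone2}
\end{align}
where $C$ does not depend on $\tau$.

\textit{Step 2: conclusion.} Let $(v_k)$, $(v'_k)$ be the two approximations. For $i\le N$ we apply Step 1 to $v_k,v'_k$ in $O_i$, after the bi-Lipschitz change of variable and the dilation $(x,y)\mapsto(x,y)/r_i$. Elsewhere we keep $v'_k$. Each modification takes place in a fixed compact subset of $O_i$. By \eqref{cone1}, the resulting maps $w_k$ satisfy
\[
\limsup_k\A(w_k,A')\le\mu'(\overline{A'})+C\sum_i\Big(\mu(O_i)+\mu'(O_i)+r_i^{-1}\|u-u'\|_{L^1(O_i)}\Big).
\]
By the Poincar\'e inequality and $|D(u-u')|\le\mu+\mu'$, this is bounded by the right-hand side of \eqref{eq:replace}. By \eqref{cone2}, $\limsup_k\|w_k-u\|_{L^1(A')}$ tends to zero if we let first $\tau\to0$ and then $N\to\infty$. We conclude by lower semicontinuity.
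\end{proof}

\begin{Proposition}[\textbf{The jump term}]\label{jump}
For every Lipschitz hypersurface $S$ we have $\lambda\res S=|D^ju|\res S$.
\end{Proposition}

\begin{proof}
Since $|D^ju|\res S=|Du|\res S\le\lambda$, only the upper bound is needed. It suffices to prove it in an open set $A$ where $u$ has an approximation.

Suppose first that $S=\{x_n=0\}$, and let $K\subset S\cap A$ be compact. Take a cubical grid in $S$ of small mesh $r$, translated so that its $(n-2)$-skeleton is $\lambda$-null. For an open cell $F$ meeting $K$, set
\[
A_F=F\times(-r,r),\qquad Q^+=F\times(0,r),\qquad Q^-=F\times(-r,0).
\]
Let $u'$ equal $u_{Q^\pm}$ on $Q^\pm$. Linear interpolation in a thin layer gives an approximation of $u'$ in $A_F$ with base measure $\Le^n+|Du'|$. Lemma \ref{replace}, applied with the two cubes and with $A'\uparrow A_F$, yields
\[
\lambda(A_F)\le r^{n-1}|u_{Q^+}-u_{Q^-}|+C\mu(Q^+\cup Q^-)\le|Du|(A_F)+C\mu(Q^+\cup Q^-).
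\]
We sum over $F$ and let $r\to0$. As $\mu(\{0<|x_n|<r\})\to0$, we obtain $\lambda(K)\le|Du|(K)$.

The graph $S$ of an $\ell$-Lipschitz function is flattened by a $(1+\ell)$-bi-Lipschitz shear. Hence $\lambda\res S\le(1+\ell)^{2n}|Du|\res S$, and in particular $\lambda\res S\ll\Ha^{n-1}$. For every $\eps>0$, $\Ha^{n-1}$-almost all of $S$ is covered by countably many graphs of $\eps$-Lipschitz functions. The factor can therefore be replaced by $1$.
\end{proof}

\section{The bulk and Cantor terms}\label{sec:diff}

Throughout this section $\kappa:=\Le^n+|D^cu|$.

\begin{Definition}[\textbf{Regular set}]
A compact set $K\subset\Om\setminus S_u$ is regular for $u$ if
\begin{enumerate}[(R1)]
\item $\sup_{x\in K}r^{-n}\int_{B_r(x)}|u(x')-\tu(x)|\,dx'\to0$ as $r\to0$;
\item there are an index $j$ and a map $\Psi\in C^1(\R^n\times\R;\R^m)$, with bounded and uniformly continuous gradient, such that $\Psi^j(x,t)\equiv t$ and $\tu(x)=\Psi(x,\tu^j(x))$ for $x\in K$.
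\end{enumerate}
\end{Definition}

By (R1), $\tu$ is continuous on $K$, and the mollifications of $u$ converge to $\tu$ uniformly on $K$. Compact subsets of regular sets are regular.

\subsection{Lower bound}

The identity \eqref{atom} below belongs to the structure theory of Cartesian currents \cite{GMS}; we include its short proof.

\begin{Proposition}[\textbf{Lower bound}]\label{lower}
There is a Borel set $R$, contained in countably many regular sets, such that $\kappa(\Om\setminus R)=0$, the set $G(R)$ is persistent and countably $\Ha^n$-rectifiable, and
\[
\gamma:=\pi_\sharp(\Ha^n\res G(R))\ll\kappa.
\]
In particular $\gamma\le\lambda$.
\end{Proposition}

\begin{proof}
Take any approximation in an open set $A$. By the Federer--Fleming theorem, a subsequence of the graphs converges to an integer multiplicity rectifiable current $T$, with $\|T\|\le\alpha$. Let $M$ be its rectifiable carrier, so that $\Ha^n\res M\le\|T\|$.

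Let $\tau_0$ be the measure describing the action of $T$ on the forms $\phi\,dx^1\wedge\dots\wedge dx^n$. Let $\tau_i^j$ be the analogous measure with $dx^i$ replaced by $dy^j$, and put $\tau_i=(\tau_i^j)_j$. Passing to the limit along the graphs, we find $\tau_0=(\id,u)_\sharp\Le^n$ and
\begin{equation}\label{chain}
D_i(\psi\circ u)=\pi_\sharp(\nabla\psi\cdot\tau_i)\qquad\text{for all }\psi\in C_c^\infty(\R^m).
\end{equation}
Disintegrate $\tau_i=\mu\otimes\tau_{i,x}$, with $\tau_{i,x}$ finite vector measures on $\R^m$, and write $D_iu=b_i\mu$. By \eqref{chain}, the chain rule in $BV$ and separability, for $\mu$-a.e.\ $x\notin S_u$ we have
\[
\int\nabla\psi\cdot d\tau_{i,x}=\nabla\psi(\tu(x))\cdot b_i(x)\qquad\text{for all }\psi\in C_c^\infty(\R^m).
\]
Testing with $\eps\psi((y-\tu(x))/\eps)$ and letting $\eps\to0$ gives
\begin{equation}\label{atom}
\tau_{i,x}(\{\tu(x)\})=b_i(x).
\end{equation}
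Hence $(\id,\tu)_\sharp|D_i^cu^j|\le|\tau_i^j|$. It follows that
\begin{equation}\label{inM}
(\id,\tu)_\sharp(\kappa\res A)\ll\Ha^n\res M',
\end{equation}
where $M'$ consists of the points of $M$ whose tangent plane projects injectively into the space of the variables $(x,y^j)$, for some $j$.

Up to a null set, $M'$ is covered by countably many compact pieces of $C^1$ manifolds on which one of these projections is an embedding. Each small enough piece lies in a set $\{y=\Psi(x,y^j)\}$, with $\Psi$ as in (R2). We now cover $\Om$ by countably many sets $A$, and use \eqref{inM} and Egorov's theorem. This gives a countable union $R_0$ of regular sets, of full $\kappa$-measure, such that $G(R_0)$ is countably $\Ha^n$-rectifiable.

The measure $\pi_\sharp(\Ha^n\res G(R_0))$ is $\sigma$-finite. Removing a $\kappa$-null set which carries its singular part, we obtain $R$ with $\gamma\ll\kappa$. For an arbitrary approximation, \eqref{inM} now shows that $\Ha^n$-almost all of $G(R\cap A)$ lies in $M$. By Lemma \ref{tight}, $G(R)$ is persistent.
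\end{proof}

\subsection{Upper bound}

For a regular set $K$, with $j=1$ say, let $\Sigma\subset\Om\times\R$ be the reduced boundary of the subgraph of $u^1$. Let $\iota(x,t):=(x,\Psi(x,t))$, which is a $C^1$ embedding. If $x\notin S_u$ and $t\ne\tu^1(x)$, the subgraph has density $0$ or $1$ at $(x,t)$. Therefore
\begin{equation}\label{Sigma}
\iota(\Sigma\cap(K\times\R))\subseteq G(K).
\end{equation}

\begin{Lemma}[\textbf{Area near the graph}]\label{near}
Let $u$ be bounded and have an approximation in $A$ with limit measure $\alpha$. If $K\subset A$ is regular, then
\[
\inf_{A'\supset K\text{ open}}\Ab(u,A')\le\Ha^n(G(K))+C\alpha\big((K\times\R^m)\setminus G(K)\big),
\]
where $C$ depends only on $n$, $m$ and $\|\nabla\Psi\|_\infty$.
\end{Lemma}

\begin{proof}
Assume $j=1$. Fix $\delta>0$ and an open set $A'$ with $K\subset A'\Subset A$ and $\mu(\partial A')=0$. Let $\varphi$ be a mollification of $u^1$ such that $|\varphi-\tu^1|<\delta$ on $K$. Let $T_\delta$ be the truncation at the levels $\pm\delta$. Let $\chi:\R\to[0,1]$ be $2$-Lipschitz, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put $e(x,y)=y-\Psi(x,y^1)$ and $e_k=e(x,v_k)$, and define
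\[
Y_k=v_k^1+\chi(|e_k|/\delta)\,T_\delta(\varphi-v_k^1),\qquad
w_k=\Psi(x,Y_k)+e_k-P_\delta(e_k).
\]
Then $|w_k-v_k|\le C\delta$. To estimate the area, consider
\[
N(x,t,p):=|\M(\nabla_x\Psi(x,t)+\partial_t\Psi(x,t)\otimes p)|\ge\sqrt{1+|p|^2}.
\]
This is the norm of an affine function of $p$, whose coefficients are bounded and uniformly continuous in $(x,t)$.

On $\{|e_k|\ge\delta\}$ we have $Y_k=v^1_k$, and \eqref{lip} gives $|\M(\nabla w_k)|\le C|\M(\nabla v_k)|$.

On $\{|e_k|<\delta\}$ we have $w_k=\Psi(x,Y_k)$. Since $|T_\delta|\le\delta$,
\[
|\nabla Y_k-\theta\nabla\varphi|\le C(1+|\nabla v_k|),
\]
where $\theta=\chi(|e_k|/\delta)$ if $|\varphi-v_k^1|<\delta$, and $\theta=0$ otherwise. Where $\theta>0$ we also have $|Y_k-\varphi|\le\delta$. Thus
\[
|\M(\nabla w_k)|=N(x,Y_k,\nabla Y_k)\le(1+o_\delta)N(x,\varphi,\nabla\varphi)+C|\M(\nabla v_k)|,
\]
where $o_\delta\to0$ as $\delta\to0$, at a rate depending only on $\Psi$.

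Finally, $U:=\{|e|<\delta/2,\ |\varphi(x)-y^1|<\delta\}$ is an open neighbourhood of $G(K)$. Where $(x,v_k)\in U$ we have $w_k=\Psi(x,\varphi)$, so the last term above is absent. Altogether,
\[
\limsup_k\A(w_k,A')\le(1+o_\delta)\int_{A'}N(x,\varphi,\nabla\varphi)\,dx
+C\alpha\big((\overline{A'}\times\R^m)\setminus G(K)\big).
\]
The integral is the area of the image under $\iota$ of the graph of $\varphi$. As the mollification radius tends to zero, the subgraphs of $\varphi$ converge to that of $u^1$, with convergence of the perimeters in $A'\times\R$. By Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}, the integral tends to $\Ha^n(\iota(\Sigma\cap(A'\times\R)))$. We now let $\delta\to0$, using lower semicontinuity, and then $A'\downarrow K$, using \eqref{Sigma}.
\end{proof}

\begin{Lemma}[\textbf{Truncation}]\label{far}
Let $K$ be regular and contained in an open set $A$ where $u$ has an approximation. Suppose that $\tu(K)$ lies in an open ball $B\subset\R^m$, and let $P$ be the projection onto $\overline B$. Then $\lambda(K)\le\Ab(P\circ u,A_0)$ for every open set $A_0\supset K$.
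\end{Lemma}

\begin{proof}
We may assume $A_0\subseteq A$. Put $u'=P\circ u$, and take an approximation of $u'$ in $A_0$ with $\mu'(A_0)\le\Ab(u',A_0)$.

Consider the maximal open dyadic cubes, of side at most $1$, whose closure misses $K$. Those of side $\ell<\eta$, with $\eta<1$, lie within distance $C\ell$ of $K$. They are thus contained in $K_\eta\setminus K$, where $K_\eta$ is the $C\eta$-neighbourhood of $K$. The larger ones stay at positive distance from $K$. So the small ones cover almost all of $A'\setminus K$, for some neighbourhood $A'$ of $K$.

If $\eta$ is small, (R1) gives $u_q\in B$ for each small cube $q$. Then $|u-u'|\le|u-u_q|$, and
\[
\ell^{n-1}|u_q-u'_q|\le\ell^{-1}\int_q|u-u_q|\,dx\le C|Du|(q)\le C\mu(q).
\]
Since $u=u'$ a.e.\ on $K$, Lemma \ref{replace} yields
\[
\lambda(K)\le\mu'(A_0)+C(\mu+\mu')(K_\eta\setminus K).
\]
The last term tends to zero with $\eta$.
\end{proof}

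\begin{Proposition}[\textbf{Upper bound}]\label{upper}
We have $\lambda\res R\le\gamma$.
\end{Proposition}

\begin{proof}
By inner regularity, it is enough to prove $\lambda(K)\le\Ha^n(G(K))$ when $K$ is regular and $u$ has an approximation $(v_k)$ near $K$. Fix $\rho>0$. Choose finitely many disjoint compact sets $K_l\subseteq K$ and points $y_l$ such that
\[
\lambda\Big(K\setminus\bigcup_lK_l\Big)<\rho,\qquad\tu(K_l)\subset B_\rho(y_l).
\]
Let $P^l$ be the projection onto $\overline B_\rho(y_l)$. The set $K_l$ is regular for $P^l\circ u$, with the same $\Psi$ and the same graph. A subsequence of $(P^l\circ v_k)$ is an approximation of $P^l\circ u$. By \eqref{proj}, its limit measure satisfies
\[
\alpha_l\le(\id,P^l\circ u)_\sharp\Le^n+(\id\times P^l)_\sharp\Big(\min\Big\{1,\frac\rho{|y-y_l|}\Big\}\alpha\Big).
\]
Over $K_l$ the first measure is concentrated on $G(K_l)$, and $\id\times P^l$ fixes the points of $G(K_l)$. Lemmas \ref{far} and \ref{near} therefore give
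\[
\lambda(K)\le\rho+\Ha^n(G(K))+C\int_{(K\times\R^m)\setminus G(K)}\min\Big\{1,\frac{2\rho}{|y-\tu(x)|}\Big\}\,d\alpha,
\]
with $C$ independent of $\rho$. The integral tends to zero with $\rho$, by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{lower} and \ref{upper}, $\lambda\res R=\gamma$. The measures $\gamma$ and $|D^ju|$ are mutually singular, and each is at most $\lambda$. Hence
\[
\sigma_u:=\lambda-\gamma-|D^ju|
\]
is nonnegative. It vanishes on $R$ and, by Proposition \ref{jump}, on every Lipschitz hypersurface. Since $|D^ju|$ is concentrated on countably many such hypersurfaces, $\sigma_u$ is singular with respect to $\Le^n+|Du|$.

It remains to compute $\gamma$ on a regular set $K$, say with $j=1$. The $BV$ map $u-\Psi(\cdot,u^1)$ has approximate limit zero on $K$, so its diffuse derivative vanishes there \cite[Proposition 3.92]{AFP}. By the chain rule, on $K$,
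\begin{equation}\label{slave}
\nabla u=\nabla_x\Psi+\partial_t\Psi\otimes\nabla u^1,\qquad D^cu=\partial_t\Psi\otimes D^cu^1,
\end{equation}
with $\nabla\Psi$ evaluated at $(x,\tu^1(x))$. In particular, up to a common sign, $a=\partial_t\Psi/|\partial_t\Psi|$ and $\nu=dD^cu^1/d|D^cu^1|$.

From the scalar theory \cite{GMS}, $\pi_\sharp(\Ha^n\res\Sigma)$ is the total variation of $(Du^1,-\Le^n)$. Outside $S_u$, the normal to $\Sigma$ is a.e.\ the polar vector of this measure. By \eqref{slave} and $\gamma\ll\kappa$, the sets $G(K\cap R)$ and $\iota(\Sigma\cap(K\times\R))$ agree up to an $\Ha^n$-null set.

We apply the area formula to $\iota$. On the absolutely continuous part it gives the density $|\M(\nabla u)|$. Over $|D^cu|$-a.e.\ point, the tangent plane of $\Sigma$ is $\nu^\perp\times\R$. Its image under $d\iota$ has the form stated in (i), with
\[
\nabla^cu=(I-a\otimes a)\,\nabla_x\Psi\,(I-\nu\otimes\nu).
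\]
The Jacobian of $\iota$ on this plane is $|\partial_t\Psi|\,|\M(\nabla^cu)|$. Since $|\partial_t\Psi|\,|D^cu^1|=|D^cu|$ on $K$, formula \eqref{formula} follows.
\end{proof}

\section{Piecewise Lipschitz maps and examples}\label{sec:ex}

\begin{proof}[Proof of Corollary \ref{classes}]
(a) Let $\eta_i=(2\varrho_\eps*\chi_{E_i}-1)^+$, where $\varrho_\eps$ is a mollifier. The sets $\{\eta_i>0\}$ are disjoint, and $v_\eps:=\sum_i\eta_iu_i\to u$ in $L^1$. As $u_i\otimes\nabla\eta_i$ has rank at most one, $|\M(\nabla v_\eps)|\le C(1+\sum_i|\nabla\eta_i|)$. Hence $\lambda\le C(\Le^n+\sum_i|D\chi_{E_i}|)$. This measure is finite, and its singular part is concentrated on countably many Lipschitz hypersurfaces. So $\sigma_u=0$ and $D^cu=0$.

(b) By \cite{DI}, $u=e^{i\varphi}$ for some $\varphi\in BV(\Om)$. Mollifying $\varphi$ gives $\lambda\le\Le^n+|D\varphi|$. Since $|D^c\varphi|=|D^cu|$, Theorem \ref{main} forces $\sigma_u=0$ and $|\M(\nabla^cu)|=1$.

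(c) Outside the closed set we have $\lambda\ll\Le^n$. On that set, both $\sigma_u$ and $|D^cu|$ vanish.
\end{proof}

Consider now a piecewise Lipschitz map $u:\Om\subset\R^2\to\R^2$ in the sense of \cite{BCS}. Its jump set is a finite network of $C^2$ curves, parametrized by arc length $t$. Theorem 1.1 of that paper states that
\begin{equation}\label{BCS}
\Ab_{BV}(u,\Om)=\int_\Om|\M(\nabla u)|\,dx
+\int_{J_u}\int_0^1\sqrt{|[u]|^2+\big([u]\wedge(s\dot u^++(1-s)\dot u^-)\big)^2}\,ds\,dt
+\sum_iP(\widetilde\gamma^i).
\end{equation}
Here $[u]=u^+-u^-$, and $P(\widetilde\gamma^i)$ is the infimum of the areas of Lipschitz discs spanning the polygon formed by the values of $u$ around the $i$-th junction.

\begin{Corollary}[\textbf{Absence of a nonlocal contribution}]
For such a map, $\Ab(u,\Om)=\As(u,\Om)$ if and only if $[u]\wedge\dot u^\pm=0$ a.e.\ on $J_u$ and $P(\widetilde\gamma^i)=0$ for every $i$. In every other case $\Ab(u,\cdot)$ is not countably subadditive.
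\end{Corollary}

\begin{proof}
By \eqref{BCS} and Corollary \ref{classes}, the stated conditions are equivalent to $\Ab_{BV}(u,\Om)=\As(u,\Om)$. Since $\As\le\Ab\le\Ab_{BV}$, they are sufficient.

Conversely, let $v_k\to u$ in $L^1$ with $\A(v_k,\Om)\to\As(u,\Om)$. Let $T$ and $\tau=(\tau_i^j)$ be as in the proof of Proposition \ref{lower}. Then $\|T\|\ge\Ha^2\res G(R)$. Letting $\psi$ tend to linear functions in \eqref{chain} gives $\pi_\sharp\tau=Du$, so $\pi_\sharp\|T\|\ge|Du|$. The mass of $T$ is therefore at least $\As(u,\Om)$, and equality must hold. Thus $T$ has multiplicity one on $G(R)$, and mass $|D^ju|(\Om)$ outside $G(R)$. By Reshetnyak's theorem,
\[
\int_\Om|\nabla v_k|\,dx\to|\tau|(\Om\times\R^2)\le\int_\Om|\nabla u|\,dx+|D^ju|(\Om).
\]
So $v_k\to u$ strictly, and $\Ab_{BV}(u,\Om)=\As(u,\Om)$.
\end{proof}

\begin{Example}[\textbf{A tilted Cantor part}]\label{cantor}
Let $\Om=(0,1)^2$ and $u(x)=(x_1,c(x_2))$, where $c$ is the Cantor function. Mollification gives $\lambda\le\sqrt2(\Le^2+|D^cu|)$. Taking $\Psi(x,t)=(x_1,t)$ we find $\nabla^cu=e_1\otimes e_1$, so equality holds. Thus $\As(u,\Om)=2\sqrt2$, while the right-hand side of \eqref{AD} is $\sqrt2+1$.
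\end{Example}

\begin{Example}[\textbf{A nonzero remainder}]\label{pon}
We adapt Ponomarev's construction \cite{Po}. Let $m=n$, $\Om=(-1,1)^n$ and $\phi_\eps(x)=x/\max\{\eps,\|x\|_\infty\}$. Start from $u_0=\id$ and $\mathcal Q_0=\{\overline\Om\}$. Suppose that $u_j$ is Lipschitz, and maps the disjoint congruent closed cubes of a finite family $\mathcal Q_j$, by dilations of ratio $1/a_j$, onto cubes tiling $\overline\Om$.

Divide each $q\in\mathcal Q_j$ into $N_j^n$ equal cubes, with $N_j\ge2$. In each of these, precompose $u_j$ with a rescaled copy of $\phi_{\eps_j}$, where $\eps_j\le1/2$. This defines $u_{j+1}$ and $\mathcal Q_{j+1}$, with $a_{j+1}=\eps_ja_j$.

All later maps differ from $u_j$ by at most $C/(N_0\cdots N_j)$, whatever the later choices are. By \eqref{AD} and lower semicontinuity, we can thus fix $N_j$ so large that the uniform limit $u$ satisfies
\begin{equation}\label{frozen}
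\Ab(u,\operatorname{int}q)\ge\tfrac12|u_j(q)|\qquad\text{for all }q\in\mathcal Q_j.
\end{equation}
We then fix $\eps_j$ so small that $\sum_{q\in\mathcal Q_{j+1}}(\operatorname{diam}q)^{1/(j+1)}\le1$. Put $K_j=\bigcup\mathcal Q_j$. Then $K=\bigcap_jK_j$ has Hausdorff dimension zero.

On $K_j\setminus K_{j+1}$ the determinant of $\nabla u_{j+1}$ vanishes, and its minors of order $i<n$ have integral at most $Ca_j^{n-i}$. Also $\A(u_j,K_j)\le C$ and $\int_{K_j}|\nabla u_j|\,dx\to0$. Hence $u$ is continuous, belongs to $W^{1,1}$, and has finite relaxed area.

Given an open cover of $K$, for large $j$ each $q\in\mathcal Q_j$ lies in one member of the cover. Superadditivity and \eqref{frozen} give
\[
\sigma_u(K)=\As(u,K)\ge\tfrac12|\Om|.
\]
In particular, Lipschitz hypersurfaces cannot be replaced in Theorem \ref{main} by sets of finite $\Ha^{n-1}$ measure.
\end{Example}

\section{Maps from the plane}\label{sec:plane}

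In this section $n=2$, and $\lambda':=\lambda-|D^ju|$. By Theorem \ref{main}, $\Le^2\le\lambda'$ and $\lambda'\perp|D^ju|$. A continuum is a compact connected set.

\subsection{Continua of finite length}

A rectifiable curve is covered by Lipschitz graphs only up to an $\Ha^1$-null set, and Example \ref{pon} shows that null sets cannot simply be ignored. We use a theorem of Jones \cite[Theorem 2]{J}. There is an absolute constant $M$ such that every bounded simply connected planar domain $U$ with $\Ha^1(\partial U)<+\infty$ is, up to a rectifiable curve, a disjoint union of domains $O_i$ with
\[
\sum_i\Ha^1(\partial O_i)\le M\Ha^1(\partial U).
\]
Each $O_i$ is a translated and dilated copy of a set $\{se^{i\theta}:0\le s<\varrho(\theta)\}$, where $\varrho$ is $M$-Lipschitz and $1/M\le\varrho\le1$.

\begin{Proposition}\label{continua}
If $\Gamma$ is a continuum of finite length, then $\lambda'(\Gamma\cap\Om)=0$.
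\end{Proposition}

\begin{proof}
Let $B$ be an open disc in which $u$ has an approximation $(v_k)$. Adding to $\Gamma$ the circle $\partial B$ and a segment, we may assume $\partial B\subseteq\Gamma$. The components of $B\setminus\Gamma$ are then simply connected. The lengths of their boundaries are summable, because $\Ha^1$-a.e.\ point of a continuum of finite length lies on the boundary of at most two complementary components.

Jones's theorem gives disjoint sets $O_i\subseteq B\setminus\Gamma$ as in Lemma \ref{replace}, which cover almost all of $B$ and satisfy $\sum_ir_i<+\infty$. By Proposition \ref{jump}, $\lambda'$ vanishes on each $\partial O_i$. It remains to prove that $\lambda(K)=0$ for every compact set $K\subset B\setminus\bigcup_i\overline{O_i}$.

Let $u'=u-P_\rho\circ u$. The map $\id-P_\rho$ is $1$-Lipschitz and vanishes on $\overline B_\rho$. So a subsequence of $(v_k-P_\rho\circ v_k)$ is an approximation of $u'$ with
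\[
\mu'\le\Le^2+\pi_\sharp(\alpha\res\{|y|\ge\rho\}).
\]
Since $|u-u'|\le\rho$, the series in \eqref{eq:replace} converges. For each $N$, a small neighbourhood $A'$ of $K$ meets only the sets $O_i$ with $i>N$. We apply Lemma \ref{replace} to these sets, and let $A'\downarrow K$ and $N\to\infty$. This gives
\[
\lambda(K)\le\mu'(K)\le\alpha(\{|y|\ge\rho\}),
\]
which tends to zero as $\rho\to+\infty$.
\end{proof}

We write $\ind(c,x)$ for the winding number of a closed curve $c$ around $x$.

\begin{Lemma}[\textbf{Sums of winding numbers}]\label{wind}
Let $c_i$ be closed rectifiable curves with summable lengths. Suppose that $\sum_i\ind(c_i,\cdot)=0$ a.e.\ in an open disc $O$. Then there are countably many continua of finite length such that the sum vanishes at every $x\in O$ which lies outside them and at which only finitely many terms are nonzero.
\end{Lemma}

\begin{proof}
Let $X$ be the union of the curves. Declare $i\sim j$ if $c_i$ and $c_j$ lie in a common continuum $L$ with $\Ha^1(L\setminus X)=0$. This is an equivalence relation. The curves of a class $I$ lie in a connected countable union of such continua. Let $L_I$ be the closure of this union. A connected set has the same length as its closure \cite[Proposition 2.5]{DT}, so $L_I$ is a continuum with $\Ha^1(L_I\setminus X)=0$. It follows that distinct classes give disjoint continua.

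The series $g_I:=\sum_{i\in I}\ind(c_i,\cdot)$ and $\sum_Ig_I$ converge absolutely in $BV$, and $Dg_I$ is concentrated on $L_I$. The measures $Dg_I$ are thus mutually singular, and their sum vanishes in $O$. Hence each $g_I$ equals a constant $k_I$ a.e.\ in $O$, and $\sum_Ik_I=0$.

The diameters of the curves tend to zero. So, outside $L_I$, the function $g_I$ is a locally finite sum of locally constant functions. Therefore $g_I=k_I$ at every point of $O\setminus L_I$, and we conclude by summing over $I$.
\end{proof}

\subsection{Parametrizations}

We now parametrize the graphs conformally. This is Morrey's classical device in the theory of area; see \cite{BPT} for its use on maps with a jump. Let $D$ be the unit disc, and $Jh=\det\nabla h$. We need the following results.
\begin{itemize}
\item[(P1)] If $h_k\rightharpoonup h$ in $W^{1,2}(D;\R^2)$ and $Jh_k\ge0$, then $Jh_k\rightharpoonup Jh$ in $L^1_{\rm loc}(D)$ \cite{Mu}.
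\item[(P2)] Let $B$ be a disc, and let $h\in W^{1,2}$ map $\overline D$ continuously onto $\overline B$ with connected fibres. Then $h$ is a limit, uniformly and strongly in $W^{1,2}$, of smooth diffeomorphisms of $D$ onto $B$ \cite{IO}.
\item[(P3)] If $F\Subset D$ has finite perimeter, then $\chi_F=\sum_i\epsilon_i\chi_{U_i}$ a.e., where $\epsilon_i=\pm1$ and the $U_i$ are Jordan domains with $\sum_i\Ha^1\res\partial U_i=\Ha^1\res\partial^*F$ \cite{ACMM}.
\end{itemize}

\begin{Lemma}[\textbf{Parametrization}]\label{param}
Let $\alpha$ be the limit measure of an approximation in $A$, and let $B\Subset A$ be an open disc. There is $\Phi=(h,w)\in W^{1,2}(D;\R^2\times\R^m)$ such that:
\begin{enumerate}[(a)]
\item $h$ is a uniform limit of orientation-preserving homeomorphisms $h_k:\overline D\to\overline B$;
\item $\Phi_\sharp(Jh\,\Le^2)=(\id,u)_\sharp\Le^2$ in $B\times\R^m$;
\item the restriction $\alpha_\Phi$ of $\Phi_\sharp(|\partial_1\Phi\wedge\partial_2\Phi|\Le^2)$ to $B\times\R^m$ satisfies $\alpha_\Phi\le\alpha$ and $\lambda\res B\le\pi_\sharp\alpha_\Phi$.
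\end{enumerate}
\end{Lemma}

\begin{proof}
We take the maps $v_k$ smooth. Let $\Phi_k=(h_k,w_k)$ be a conformal parametrization on $\overline D$ of the graph of $v_k$ over $\overline B$, with $Jh_k>0$ and with $h_k$ prescribed at three boundary points. Then $\int_D|\nabla\Phi_k|^2=2\A(v_k,B)$ is bounded. By the Courant--Lebesgue lemma, the homeomorphisms $h_k$ are equicontinuous. Along a subsequence they converge to a map $h$, uniformly and weakly in $W^{1,2}$. We may also assume that $w_k-(w_k)_D$ converges weakly in $W^{1,2}$ and a.e.

For $\phi\in C_c(B\times\R^m)$ we have
\begin{equation}\label{push}
\int_D\phi(\Phi_k)Jh_k=\int_B\phi(x,v_k)\,dx\to\int_B\phi(x,u)\,dx.
\end{equation}
The integrands on the left are supported in a fixed compact subset of $D$. If the means $(w_k)_D$ diverged, the left-hand side would tend to zero for every $\phi$, by (P1). This is impossible. So we may assume $\Phi_k\rightharpoonup\Phi$ in $W^{1,2}$ and a.e., and (b) follows from \eqref{push} and (P1). For $\phi\ge0$, the polyconvex integral $\int_D\phi(\Phi)|\partial_1\Phi\wedge\partial_2\Phi|$ is weakly lower semicontinuous in $W^{1,2}$ \cite{AF}. Hence $\alpha_\Phi\le\alpha$.

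Being a uniform limit of homeomorphisms between closed discs, $h$ is onto and has connected fibres. Take diffeomorphisms $\hat h_j\to h$ as in (P2), and smooth maps $\hat w_j\to w$ in $W^{1,2}$. Put $u_j=\hat w_j\circ\hat h_j^{-1}$. The maps $u_j$ have bounded areas. By strong convergence and (b),
\[
\int_B\phi(x,u_j)\,dx\to\int_B\phi(x,u)\,dx\qquad\text{for all }\phi\in C_c(B\times\R^m).
\]
So $u_j\to u$ in measure, and then in $L^1$ by the Sobolev--Poincar\'e inequality. Again by strong convergence, $(u_j)$ is an approximation in $B$ with limit measure $\alpha_\Phi$. Lemma \ref{envelope}(a) completes the proof.
\end{proof}

Given such a $\Phi$, choose countable dense families of horizontal and of vertical chords of $D$ on which $h$ is absolutely continuous. Let $\Gamma_\Phi$ be the union of their images under $h$. By Proposition \ref{continua}, $\lambda'(\Gamma_\Phi)=0$. For $x\in B\setminus\Gamma_\Phi$, the fibre $h^{-1}(x)$ is a continuum in $D$ which meets none of the chords. It is therefore a single point $z(x)$.

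Cover almost all of $D$ by countably many compact sets on which $\Phi$ is Lipschitz. Let $E_\Phi$ be the set of those $x\in B\setminus\Gamma_\Phi$ for which $z(x)$ lies in one of them. Define $u_\Phi(x):=w(z(x))$ on $E_\Phi$, and let $G_\Phi$ be its graph, which is countably rectifiable. By the area formula and Lemma \ref{param},
\begin{equation}\label{sheet}
\alpha_\Phi\res\big((B\setminus\Gamma_\Phi)\times\R^m\big)=\Ha^2\res G_\Phi,\qquad
\lambda'\res B\le\pi_\sharp(\Ha^2\res G_\Phi),
\end{equation}
and $u_\Phi=u$ at $\Le^2$-a.e.\ point. Notice also that, for $\lambda'$-a.e.\ $x$, the point $z(x)$ avoids any given $\Le^2$-null subset of $D$.

\begin{Proposition}[\textbf{Independence of the parametrization}]\label{indep}
If $\Phi,\Phi'$ are given by Lemma \ref{param} over discs $B,B'$, then $u_\Phi=u_{\Phi'}$ at $\lambda'$-a.e.\ point of $B\cap B'$.
\end{Proposition}

\begin{proof}
Fix a disc $O\Subset B\cap B'$ and a component $j$. Let $\vartheta(s)=2+\arctan s$, and let $\zeta\in C_c^\infty(D;[0,1])$ equal $1$ on $h^{-1}(\overline O)$. Put $g=\zeta\,\vartheta(w^j)$.

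For a.e.\ $t>0$ we apply (P3) to $\{g>t\}$. Let $c_i$ be the image under $h$ of the curve $\partial U_i$, oriented according to $\epsilon_i$. If $h^\eps$ are mollifications of $h$, the lower semicontinuity of length, Fatou's lemma and the coarea formula give
\[
\int_0^\infty\sum_i\operatorname{length}(c_i)\,dt\le\liminf_{\eps\to0}\int_D|\nabla g|\,|\nabla h^\eps|<+\infty.
\]
So the lengths are summable for a.e.\ $t$.

Let $x\in E_\Phi$ lie on none of the curves. For large $k$, we have $\ind(c_i,x)=\epsilon_i\chi_{U_i}(h_k^{-1}(x))$. Since $h_k^{-1}(x)\to z(x)\notin\partial U_i$, it follows that $\ind(c_i,x)=\epsilon_i\chi_{U_i}(z(x))$. By the isoperimetric inequality $\sum_i|U_i|<+\infty$, so a.e.\ point of $D$ lies in only finitely many $U_i$. Thus, for $\lambda'$-a.e.\ $x\in O$,
\[
\chi_{\{\vartheta(u^j_\Phi)>t\}}(x)=\sum_i\ind(c_i,x),
\]
with finitely many nonzero terms.

The same formula holds for $\Phi'$, with curves $c_i'$. The two left-hand sides agree $\Le^2$-a.e. We apply Lemma \ref{wind} to the curves $c_i$ together with the reversed curves $c_i'$. By Proposition \ref{continua}, the left-hand sides then agree $\lambda'$-a.e.\ in $O$. Letting $t$ range over a countable dense set of admissible levels gives the claim.
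\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Cover $\Om$ by countably many discs over which Lemma \ref{param} applies. On a subordinate Borel partition, patch the corresponding maps $u_\Phi$ together. We obtain a Borel map whose graph $G^*_u$ is countably rectifiable. By \eqref{sheet},
\[
\lambda'\le\gamma^*:=\pi_\sharp(\Ha^2\res G_u^*).
\]
As $\gamma^*$ is $\sigma$-finite, after removing a $\lambda'$-null set from the domain we may assume $\gamma^*\ll\lambda'$.

Take any approximation in an open set $A$, any disc $B\Subset A$, and the associated $\Phi$. By Proposition \ref{indep} and $\gamma^*\ll\lambda'$, $\Ha^2$-almost all of $G^*_u\cap(B\times\R^m)$ lies in $G_\Phi$. Over $B$ we thus have $\Ha^2\res G^*_u\le\alpha_\Phi\le\alpha$. So $G_u^*$ is persistent, and $\gamma^*\le\lambda$ by Lemma \ref{envelope}(b). Since $\gamma^*\ll\lambda'\perp|D^ju|$, we conclude that $\gamma^*=\lambda'$, which is \eqref{planeformula}.

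If $G$ is persistent, so is $G\cup G^*_u$. Lemma \ref{envelope}(b) then gives
\[
\pi_\sharp\big(\Ha^2\res(G\setminus G_u^*)\big)\le|D^ju|.
\]
This proves the last assertion of the theorem. If $G$ also satisfies \eqref{planeformula}, the left-hand side is at most $\lambda'$ as well, and hence vanishes. The two sets have the same finite measure, so uniqueness follows. Finally, the choice $G=G(R)$ shows that the map defining $G^*_u$ equals $\tu$ at $\gamma$-a.e.\ point. By Theorem \ref{main}, this means $(\Le^2+|D^cu|)$-almost everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} E. Acerbi, G. Dal Maso, \emph{New lower semicontinuity results for polyconvex integrals}, Calc. Var. Partial Differential Equations 2 (1994), 329--371.

\bibitem{AF} E. Acerbi, N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. 86 (1984), 125--145.

\bibitem{Al} G. Alberti, \emph{Rank one property for derivatives of functions with bounded variation}, Proc. Roy. Soc. Edinburgh Sect. A 123 (1993), 239--274.

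\bibitem{ACMM} L. Ambrosio, V. Caselles, S. Masnou, J.-M. Morel, \emph{Connected components of sets of finite perimeter and applications to image processing}, J. Eur. Math. Soc. 3 (2001), 39--92.

\bibitem{ADM} L. Ambrosio, G. Dal Maso, \emph{On the relaxation in $BV(\Om;\R^m)$ of quasi-convex integrals}, J. Funct. Anal. 109 (1992), 76--97.

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BCS} G. Bellettini, S. Carano, R. Scala, \emph{Relaxed area of graphs of piecewise Lipschitz maps in the strict $BV$-convergence}, arXiv:2305.11299.

\bibitem{BES} G. Bellettini, A. Elshorbagy, R. Scala, \emph{The $L^1$-relaxed area of the graph of the vortex map}, arXiv:2107.07236.

\bibitem{BP} G. Bellettini, M. Paolini, \emph{On the area of the graph of a singular map from the plane to the plane taking three values}, Adv. Calc. Var. 3 (2010), 371--386.

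\bibitem{BPT} G. Bellettini, M. Paolini, L. Tealdi, \emph{On the area of the graph of a piecewise smooth map from the plane to the plane with a curve discontinuity}, arXiv:1310.2443.

\bibitem{BSS} G. Bellettini, R. Scala, G. Scianna, \emph{Upper bounds for the relaxed area of $\mathbb S^1$-valued Sobolev maps and its countably subadditive interior envelope}, Rev. Mat. Iberoam. 40 (2024), 2135--2178.

\bibitem{CM} S. Carano, D. Mucci, \emph{Strict BV relaxed area of Sobolev maps into the circle: the high dimension case}, arXiv:2311.18777.

\bibitem{DT} G. Dal Maso, R. Toader, \emph{A model for the quasi-static growth of brittle fractures: existence and approximation results}, Arch. Ration. Mech. Anal. 162 (2002), 101--135.

\bibitem{DI} J. D\'avila, R. Ignat, \emph{Lifting of BV functions with values in $S^1$}, C. R. Math. Acad. Sci. Paris 337 (2003), 159--164.

\bibitem{DG} E. De Giorgi, \emph{On the relaxation of functionals defined on cartesian manifolds}, in: Developments in Partial Differential Equations and Applications to Mathematical Physics, Plenum Press, 1992.

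\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{FM} I. Fonseca, S. M\"uller, \emph{Relaxation of quasiconvex functionals in $BV(\Om,\R^p)$ for integrands $f(x,u,\nabla u)$}, Arch. Rational Mech. Anal. 123 (1993), 1--49.

\bibitem{GMS} M. Giaquinta, G. Modica, J. Sou\v cek, \emph{Cartesian Currents in the Calculus of Variations I}, Springer, 1998.

\bibitem{IO} T. Iwaniec, J. Onninen, \emph{Monotone Sobolev mappings of planar domains and surfaces}, Arch. Ration. Mech. Anal. 219 (2016), 159--181.

\bibitem{J} P. W. Jones, \emph{Rectifiable sets and the traveling salesman problem}, Invent. Math. 102 (1990), 1--15.

\bibitem{MS} D. Mucci, R. Scala, \emph{Explicit formulas of strict BV relaxed energies for polyconvex functionals with linear growth}, arXiv:2608.03821.

\bibitem{Mu} S. M\"uller, \emph{Higher integrability of determinants and weak convergence in $L^1$}, J. Reine Angew. Math. 412 (1990), 20--34.

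\bibitem{Po} S. P. Ponomarev, \emph{Property N of homeomorphisms of the class $W^{1,p}$}, Siberian Math. J. 28 (1987), 291--298.

\bibitem{S1} R. Scala, \emph{Optimal estimates for the triple junction function and other surprising aspects of the area functional}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 491--564.

\bibitem{S2} R. Scala, \emph{On the relaxation of polyconvex functionals with linear growth under strict convergence in $BV$}, arXiv:2508.11041.

\end{thebibliography}
\end{document}
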